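\documentclass{amsart}

\usepackage{amsmath,amstext,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\cp}{C_{\varphi}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Toeplitz-composition $C^*$-algebras without localization]
{Toeplitz-Composition $C^*$-Algebras Without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a linear-fractional non-automorphism $\varphi$ of the unit disk
carries one point of the unit circle to a different one. A theorem of Kriete,
MacCluer and Moorhouse identifies the $C^*$-algebra generated by the shift and
the composition operator $\cp$ on the Hardy space, modulo the compact operators,
with an algebra of $2\times 2$ matrix functions. We give a short, self-contained
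proof, consisting of a norm estimate, an identity for reproducing kernels, and a
polar decomposition.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Two families of bounded operators on the Hardy space $H^2$ of the unit disk $\D$
concern us here. The composition operator $\cp f=f\circ\varphi$ is defined for
each analytic map $\varphi:\D\to\D$ (see \cite{CM}), and the Toeplitz operator
$T_w$, the compression to $H^2$ of multiplication by $w$, is defined for each $w$
in $L^\infty(\partial\D)$. Write $\mathcal K$ for the compact operators and $[B]$
for the coset of an operator $B$ modulo $\mathcal K$. By a classical result of
Gohberg, Fel'dman and Coburn (see \cite{Cob} or Chapter 7 of \cite{Do}), the
algebra $C^*(T_z)$ contains $\mathcal K$, the coset $v=[T_z]$ is unitary with
spectrum $\partial\D$, and $[T_w]=w(v)$ for every $w$ in $C(\partial\D)$.

Throughout, $\varphi$ is a linear-fractional self-map of $\D$ other than an
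automorphism, and $\varphi(\zeta)=\eta$ for two points $\zeta\neq\eta$ of
$\partial\D$. We put
$$s=|\varphi'(\zeta)|^{-1},\qquad x=[\cp],\qquad
\mathcal A=C^*(T_z,\cp)/\mathcal K=C^*(v,x).$$
The main theorem of T. Kriete, B. MacCluer and J. Moorhouse in \cite{KMM} gives
an explicit $*$-isomorphism of $\mathcal A$ onto the algebra $\mathcal D$ of
pairs $(w,F)$, where $w$ is in $C(\partial\D)$ and $F$ is a continuous
$2\times2$ matrix function on $[0,s]$ with
$F(0)=\operatorname{diag}(w(\zeta),w(\eta))$. The purpose of this article is to
prove that theorem simply.

In Section 2 we show that $vx=\zeta x$ and $xv=\eta x$, and in Section 3 that
$xx^*$ has spectrum $[0,s]$. Both facts are from \cite{KMM}. Their proofs there
rest on a compactness criterion of Kriete and Moorhouse \cite{KM} involving Clark
measures, on C. Cowen's adjoint formula \cite{Co88}, and on Cowen's determination
of the spectra of parabolic composition operators \cite{Co83}. Here the first
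fact comes from a one-line estimate, and the second from a direct calculation of
$\cp\cp^*$ on reproducing kernels. Section 4 deduces the theorem. This is the
longest step in \cite{KMM}, where one finds the maximal ideal space of a central
subalgebra, builds a dense subalgebra and its symbol maps by hand, computes three
kinds of local algebras, and applies the localization theorem of R. G. Douglas.
We observe instead that in any faithful representation of $\mathcal A$ the
operators $v$ and $x$ already have the required block matrix form, so that the
isomorphism is supplied by the continuous functional calculus. Beyond the facts
in the first paragraph, we use only textbook operator theory and the Weierstrass
approximation theorem.

The corresponding algebra was described by M. Jury \cite{J} for automorphisms,
and by K. Quertermous \cite{Q} for non-automorphisms with a boundary fixed point.
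Kriete, MacCluer and Moorhouse went on to treat several composition operators at
once in \cite{KMM09} (see the account in \cite{Q}). M. Salehi Sarvestani and
M. Amini \cite{SA} replace the shift by an irreducible Toeplitz operator with
continuous symbol, taking the theorem of \cite{KMM} as their starting point. The
devices we use have precedents, which are credited where they appear.

\section{PRODUCTS OF $\cp$ WITH TOEPLITZ OPERATORS}

The map $\varphi$ takes $\overline{\D}$ homeomorphically onto a smaller closed
disk which touches $\partial\D$ only at $\eta$. Hence $|\varphi|<1$ on
$\partial\D\setminus\{\zeta\}$. To exploit this we multiply on the right by high
powers of the shift, a variant of a familiar way of estimating essential norms
(compare J. Shapiro \cite{Sh}).

\begin{prop}\label{relations}
For every $w$ in $C(\partial\D)$,
$$w(v)x=w(\zeta)x\qquad\mbox{and}\qquad xw(v)=w(\eta)x.$$
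\end{prop}

\begin{proof}
The identity $\cp T_z=T_\varphi\cp$ gives $xv=\varphi(v)x$. As $v$ is unitary,
we have for every $n\geq1$
$$\|(v-\zeta)x\|=\|(v-\zeta)xv^n\|=\|(v-\zeta)\varphi(v)^nx\|
\leq\|(z-\zeta)\varphi^n\|_\infty\|x\|.$$
The continuous functions $|z-\zeta||\varphi|^n$ decrease to zero at each point of
$\partial\D$, hence uniformly by Dini's theorem. Therefore $vx=\zeta x$.
Multiplying by $v^*$ gives $v^*x=\overline\zeta x$, so $w(v)x=w(\zeta)x$ for
trigonometric polynomials $w$, and thus for all continuous $w$. In particular
$xv=\varphi(v)x=\eta x$, and the second identity follows in the same way.
\end{proof}

\section{THE ESSENTIAL SPECTRUM OF $\cp\cp^*$}

For $\omega$ in $\partial\D$, the map $\gamma_\omega(z)=1/(1-\overline\omega z)$
carries $\D$ onto the half-plane $\Pi=\{\lambda:\re\lambda>\frac12\}$ and
$\omega$ to $\infty$. Taking reciprocals and expanding, one checks that
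\begin{equation}\label{kernel}
\frac{1}{1-\overline\alpha z}=
\frac{\gamma_\omega(z)\overline{\gamma_\omega(\alpha)}}
{\gamma_\omega(z)+\overline{\gamma_\omega(\alpha)}-1},\qquad z,\alpha\in\D.
\end{equation}
We abbreviate $\gamma_\zeta$ to $\gamma$, and first record the effect of
$\varphi$ on this expression.

\begin{lemma}\label{shifted}
There are a number $c>0$ and a polynomial $q$, with $q(\zeta)=1$ and no zeros on
$\partial\D$, such that
\begin{equation}\label{kernelphi}
\frac{1}{1-\overline{\varphi(\alpha)}\varphi(z)}=
s\,q(z)\overline{q(\alpha)}\,
\frac{\gamma(z)\overline{\gamma(\alpha)}}
{\gamma(z)+\overline{\gamma(\alpha)}-1+c},\qquad z,\alpha\in\D.
\end{equation}
\end{lemma}

\begin{proof}
The linear-fractional map $\gamma_\eta\circ\varphi\circ\gamma^{-1}$ fixes
$\infty$, so it has the form $\lambda\mapsto a(\lambda+\beta)$. It takes $\Pi$
onto a half-plane properly contained in $\Pi$. This forces $a>0$ and
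$a(\frac12+\re\beta)>\frac12$, so that $c=1+2\re\beta-1/a$ is positive. With
$q(z)=1+\beta(1-\overline\zeta z)$ we have $q(\zeta)=1$ and
$$\gamma_\eta\circ\varphi=a(\gamma+\beta)=aq\gamma,
\qquad\mbox{whence}\qquad
1-\overline\zeta z=a\,q(z)\bigl(1-\overline\eta\varphi(z)\bigr).$$
The last equation shows that $q$ has no zeros on
$\partial\D\setminus\{\zeta\}$. Differentiating it at $\zeta$ gives
$\overline\zeta=a\overline\eta\varphi'(\zeta)$, so $a=s$. Now apply
Equation~(\ref{kernel}) with $\omega=\eta$ at the points $\varphi(z)$ and
$\varphi(\alpha)$, writing $\gamma_\eta\circ\varphi$ as $sq\gamma$ in the
numerator and as $s(\gamma+\beta)$ in the denominator.
\end{proof}

The fractions on the right in Equations~(\ref{kernel}) and (\ref{kernelphi}) are,
up to their numerators, integrals of powers of $t$ over $(0,1)$. This
diagonalizes $\cp\cp^*$ modulo $\mathcal K$.

\begin{prop}\label{spectrum}
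The spectrum of $xx^*$ is $[0,s]$.
\end{prop}

\begin{proof}
For $\alpha$ in $\D$ let $\kappa_\alpha(z)=1/(1-\overline\alpha z)$ be the
reproducing kernel of $H^2$, and let
$m_\alpha(t)=\overline{\gamma(\alpha)}\,t^{\overline{\gamma(\alpha)}-1}$. Since
$\re\gamma(\alpha)>\frac12$, the function $m_\alpha$ lies in $L^2(0,1)$, and for
$r\geq0$,
\begin{equation}\label{moments}
\int_0^1t^r\,m_\alpha(t)\overline{m_z(t)}\,dt=
\frac{\gamma(z)\overline{\gamma(\alpha)}}
{\gamma(z)+\overline{\gamma(\alpha)}-1+r}.
\end{equation}
By Equation~(\ref{kernel}), the case $r=0$ says that
$\langle m_\alpha,m_z\rangle=\langle\kappa_\alpha,\kappa_z\rangle$. The kernels
span a dense subspace of $H^2$, so there is an isometry $W:H^2\to L^2(0,1)$ with
$W\kappa_\alpha=m_\alpha$. Because $\gamma$ takes the values $1,2,3,\ldots$ on
$\D$, the range of $W$ contains all polynomials, and $W$ is unitary.

Let $M$ be multiplication by $st^c$ on $L^2(0,1)$. We have
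$\cp^*\kappa_\alpha=\kappa_{\varphi(\alpha)}$ and
$T_q^*\kappa_\alpha=\overline{q(\alpha)}\kappa_\alpha$. Thus
Equation~(\ref{kernelphi}) and the case $r=c$ of Equation~(\ref{moments}) give
$$\langle\cp^*\kappa_\alpha,\cp^*\kappa_z\rangle
=q(z)\overline{q(\alpha)}\langle Mm_\alpha,m_z\rangle
=\langle MWT_q^*\kappa_\alpha,WT_q^*\kappa_z\rangle$$
for all $\alpha$ and $z$ in $\D$. In other words,
$$\cp\cp^*=T_q\,W^*MW\,T_q^*.$$
Proposition~\ref{relations} with $w=1/q$ shows that $q(v)^{-1}x=x$, and so
$$[W^*MW]=\bigl(q(v)^{-1}x\bigr)\bigl(q(v)^{-1}x\bigr)^*=xx^*.$$
The self-adjoint operator $M$ has spectrum $[0,s]$. This set has no isolated
points, so it is also the essential spectrum of $M$.
\end{proof}

\noindent{\bf Remark 1.} Up to a rotation, $W^*$ is the unitary that J. Agler and
J. McCarthy \cite{AM} call the Sarason transform (compare \cite{Sa}). The
integral in Equation~(\ref{moments}) is used for another purpose in \cite{KMM10}.
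The operator $W^*MW$ belongs to the class of Hermitian weighted composition
operators, whose spectral measures were computed by Cowen and E. Ko \cite{CK} and
applied by them to absolute values of composition operators. The calculation
above is a direct route to the one case we need.

\section{THE STRUCTURE OF $C^*(T_z,\cp)$}

\subsection{THE ALGEBRA $\mathcal D$}
Let $\mathbb M_2$ be the algebra of $2\times2$ matrices, with matrix units
$e_{ij}$, and let $t$ now denote the variable on $[0,s]$. We define
$$\mathcal D=\left\{(w,F)\in C(\partial\D)\oplus C([0,s],\mathbb M_2):
F(0)=\begin{bmatrix}w(\zeta)&0\\0&w(\eta)\end{bmatrix}\right\}.$$
This is a unital $C^*$-subalgebra of the direct sum, and it contains the elements
$$V=\left(z,\begin{bmatrix}\zeta&0\\0&\eta\end{bmatrix}\right),\qquad
X=\left(0,\begin{bmatrix}0&\sqrt t\\0&0\end{bmatrix}\right).$$

Let $C_0$ consist of the continuous functions on $[0,s]$ that vanish at $0$. For
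fixed $r>0$, the functions $t^rp(t)$ with $p$ a polynomial are dense in $C_0$.
Indeed, it is enough to approximate an $f$ that vanishes near $0$, and for this
we apply the Weierstrass theorem to $f/t^r$.

\begin{lemma}\label{generate}
The elements $V$ and $X$ generate $\mathcal D$ as a $C^*$-algebra.
\end{lemma}

\begin{proof}
The element $V$ is unitary, and if $(w,F)$ is in $\mathcal D$ then
$(w,F)-w(V)=(0,F-F(0))$. So it suffices to obtain $(0,fe_{ij})$ for all $f$ in
$C_0$ and all $i,j$. For a polynomial $p$,
\begin{equation}\label{words}
\begin{aligned}
XX^*p(XX^*)&=(0,\,tp(t)e_{11}),&\qquad Xp(X^*X)&=(0,\,\sqrt t\,p(t)e_{12}),\\
X^*p(XX^*)&=(0,\,\sqrt t\,p(t)e_{21}),&\qquad X^*Xp(X^*X)&=(0,\,tp(t)e_{22}),
\end{aligned}
\end{equation}
and the density just noted finishes the proof.
\end{proof}

\subsection{THE ISOMORPHISM}
We can now prove the theorem of Kriete, MacCluer and Moorhouse. The block matrix
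for $x$ below is the standard model of an operator with square zero. The point is
that the same decomposition also reduces $v$.

\begin{theorem}\label{main}
There is a unique $*$-isomorphism $\Phi$ of $\mathcal A$ onto $\mathcal D$ with
$\Phi(v)=V$ and $\Phi(x)=X$. Consequently, with $\Psi(B)=\Phi([B])$, the sequence
$$0\rightarrow\mathcal K\rightarrow C^*(T_z,\cp)
\stackrel{\Psi}{\rightarrow}\mathcal D\rightarrow0$$
is exact.
\end{theorem}

\begin{proof}
By the Gelfand-Naimark theorem we may regard $\mathcal A$ as a $C^*$-algebra of
operators on a Hilbert space $\HH$, containing the identity operator. This does
not change spectra. Put
$$\HH_1=\overline{x\HH},\qquad\HH_2=\overline{x^*\HH}.$$
By Proposition~\ref{relations}, $vx=\zeta x$ and $vx^*=(xv^*)^*=\eta x^*$. Thus
the unitary $v$ acts as the scalar $\zeta$ on $\HH_1$ and as the scalar $\eta$ on
$\HH_2$. It follows that both subspaces reduce $v$ and, since $\zeta\neq\eta$,
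that they are orthogonal. Let $v_0$ be the restriction of $v$ to
$\HH_0=(\HH_1\oplus\HH_2)^\perp$, and let $A$ be the restriction of $xx^*$ to
$\HH_1$.

In the polar decomposition $x=\sqrt{xx^*}\,Y$ on $\HH$, the partial isometry $Y$
maps $\HH_2$ unitarily onto $\HH_1$ and vanishes on $\HH_2^\perp$. Use $Y$ to
identify $\HH_2$ with $\HH_1$. On $\HH=\HH_0\oplus(\HH_1\oplus\HH_1)$ we then have
\begin{equation}\label{blocks}
v=v_0\oplus\begin{bmatrix}\zeta&0\\0&\eta\end{bmatrix},\qquad
x=0\oplus\begin{bmatrix}0&\sqrt A\\0&0\end{bmatrix}.
\end{equation}
From this and Proposition~\ref{spectrum},
$$\sigma(v_0)\cup\{\zeta,\eta\}=\sigma(v)=\partial\D,\qquad
\sigma(A)\cup\{0\}=\sigma(xx^*)=[0,s].$$
Spectra are closed, so $\sigma(v_0)=\partial\D$ and $\sigma(A)=[0,s]$. The
continuous functional calculi of $v_0$ and $A$ are therefore injective on
$C(\partial\D)$ and $C([0,s])$, and
$$\rho(w,F)=w(v_0)\oplus
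\begin{bmatrix}F_{11}(A)&F_{12}(A)\\F_{21}(A)&F_{22}(A)\end{bmatrix}$$
defines an injective, hence isometric, $*$-homomorphism of $\mathcal D$ into the
bounded operators on $\HH$. Equation~(\ref{blocks}) says that $\rho(V)=v$ and
$\rho(X)=x$. By Lemma~\ref{generate}, the range of $\rho$ is
$C^*(v,x)=\mathcal A$, and we take $\Phi=\rho^{-1}$. Uniqueness holds because $v$
and $x$ generate $\mathcal A$.
\end{proof}

\subsection{SYMBOLS, ESSENTIAL SPECTRA AND ESSENTIAL NORMS}
It remains to see that $\Phi$ is the explicit map of \cite{KMM}. Let
$\cp=U\sqrt{\cp^*\cp}$ be the polar decomposition on $H^2$, and let $u=[U]$ in
the Calkin algebra, so that $x=u\sqrt{x^*x}$ and $x^*=u^*\sqrt{xx^*}$.

\begin{cor}\label{normalform}
The algebra $\mathcal A$ consists exactly of the elements
\begin{equation}\label{form}
b=[T_w]+f(x^*x)+g(xx^*)+uh(x^*x)+u^*k(xx^*)
\end{equation}
with $w$ in $C(\partial\D)$ and $f,g,h,k$ in $C_0$. These five functions are
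determined by $b$, and
\begin{equation}\label{symbol}
\Phi(b)=\left(w,\begin{bmatrix}w(\zeta)+g&h\\k&w(\eta)+f\end{bmatrix}\right).
\end{equation}
\end{cor}

\begin{proof}
Since $\Phi$ respects the functional calculus, it sends the first three terms in
Equation~(\ref{form}) to $w(V)$, $(0,fe_{22})$ and $(0,ge_{11})$. If
$h(t)=\sqrt t\,p(t)$ with $p$ a polynomial, then $uh(x^*x)=xp(x^*x)$ and
$u^*h(xx^*)=x^*p(xx^*)$. These lie in $\mathcal A$ and, by
Equation~(\ref{words}), have images $(0,he_{12})$ and $(0,he_{21})$. By density
the same holds for every $h$ in $C_0$. Hence each $b$ of the form (\ref{form})
lies in $\mathcal A$ and satisfies Equation~(\ref{symbol}). Every element of
$\mathcal D$ can be written in exactly one way as the right side of
Equation~(\ref{symbol}), and $\Phi$ is bijective, so the other assertions follow.
\end{proof}

\noindent{\bf Remark 2.} We have presented $\mathcal D$ as an algebra of pairs,
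as in \cite{Q} and \cite{SA}. In \cite{KMM} its elements are matrix functions on
the space $\Lambda$ obtained from $\partial\D$ and $[0,s]$ by gluing $\zeta$,
$\eta$ and $0$ into one point ${\bf p}$. The pair $(w,F)$ corresponds to the
function equal to $F(\lambda)$ for $0<\lambda\leq s$, to $F(0)$ at ${\bf p}$, and
to $w(\lambda)$ times the identity matrix for $\lambda$ in
$\partial\D\setminus\{\zeta,\eta\}$. This correspondence preserves the algebraic
operations, the adjoint and the norm, and it turns Equation~(\ref{symbol}) into
the formula that defines $\Phi$ in \cite{KMM}.

\vspace{.2in}

The spectral applications in \cite{KMM} can now be read off.

\begin{cor}
If $B$ is in $C^*(T_z,\cp)$ and $\Psi(B)=(w,F)$, then
$$\sigma_e(B)=w(\partial\D)\cup\bigcup_{0\leq t\leq s}\sigma(F(t)),\qquad
\|B\|_e=\max\Bigl\{\|w\|_\infty,\ \max_{0\leq t\leq s}\|F(t)\|\Bigr\}.$$
\end{cor}

\begin{proof}
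By Theorem~\ref{main}, $[B]$ has the same spectrum and norm as $(w,F)$, and these
may be computed in the larger $C^*$-algebra
$C(\partial\D)\oplus C([0,s],\mathbb M_2)$.
\end{proof}

\end{document}
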